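\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf Rotationally symmetric $n$-harmonic flows into $S^n$: finite time blow-up and its exact rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the conformally invariant $n$-harmonic flow into the round sphere $S^n$, $n\ge3$. We prove that rotationally symmetric solutions on the unit ball blow up in finite time whenever the boundary angle exceeds $\pi$, and we also prove blow-up for maps from $S^n$ to $S^n$. For this target, blow-up was known only for $n\le3$. For an explicit class of data we then find the exact blow-up rate. It is a pure power, whose exponent solves a nonlinear eigenvalue problem.
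\end{abstract}

\section{Introduction and main results}

Let $n\ge3$ and let $\Omega$ be the unit ball $D^n\subset\mathbb R^n$ or the round sphere $S^n$. The energy
$$E_n({\bf u})=\frac1n\int_\Omega|\nabla{\bf u}|^n$$
of a map ${\bf u}:\Omega\to S^n$ is conformally invariant. Its gradient flow is the degenerate parabolic system
\begin{equation}\label{flow}
{\bf u}_t={\rm div}(|\nabla{\bf u}|^{n-2}\nabla{\bf u})+|\nabla{\bf u}|^n{\bf u}.
\end{equation}

For $n=2$ this is the harmonic map flow, which can blow up in finite time by a theorem of Chang, Ding and Ye \cite{CDY}. The generic size of the symmetric bubble, $(T-t)/\log^2(T-t)$, was predicted in \cite{BHK}; for rigorous results see \cite{AHM,RS,DPW}.

For $n\ge3$, Hungerb\"uhler \cite{Hun} constructed global weak solutions on closed manifolds, with finitely many singular times, and conjectured that such times do occur. Chen, Cheung, Choi and Law \cite{CCCL} extended the theorem of \cite{CDY} to maps from $D^3$ to $S^3$, and pointed out that their proof does not apply when $n>3$. Cheung and Hong \cite{CH} then confirmed the conjecture in all dimensions for specially built targets $X\#T^m$, $m>n$. Their argument uses the topology of these targets and does not apply to spheres. As far as we know, blow-up for \eqref{flow} has remained open for $n\ge4$, and no blow-up rate is known for any $n\ge3$. We address both problems here.

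A rotationally symmetric map has the form
\begin{equation}\label{sym}
{\bf u}(t,x)=\Big(\frac xr\sin h(t,r),\cos h(t,r)\Big),\qquad r=|x|,\quad h(t,0)=0.
\end{equation}
On $D^n$ we have $|\nabla{\bf u}|^2=J(h):=h_r^2+(n-1)r^{-2}\sin^2h$, and \eqref{flow} reduces to
\begin{equation}\label{eq}
h_t=F(h):=r^{1-n}\big(r^{n-1}J^{(n-2)/2}h_r\big)_r-(n-1)J^{(n-2)/2}\,\frac{\sin h\cos h}{r^2}.
\end{equation}
We prescribe $h(0,\cdot)=h_0$ and $h(t,1)=h_0(1)=l$. On $S^n$, $x$ is a stereographic coordinate, $F$ is multiplied by $((1+r^2)/2)^n$, and $h(t,\infty)=k\pi$ for an integer $k$.

\begin{definition}
A regular solution in $[0,T)$ is a weak solution of \eqref{flow} of the form \eqref{sym}, with these boundary values, such that ${\bf u}$ and $\nabla{\bf u}$ are continuous in $[0,T)\times\overline\Omega$ and ${\bf u}_t\in L^2_{\rm loc}([0,T);L^2(\Omega))$. The flow starting from $h_0$ blows up in finite time if there is no regular solution in $[0,\infty)$ with this datum.
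\end{definition}

Regular solutions satisfy the energy inequality. They are determined by their data, by Gronwall's lemma for the $L^2$ distance.

\medskip
\noindent\textbf{Finite time blow-up.} Our first result holds in every dimension $n\ge3$.

\begin{theorem}\label{th.blow}
(a) If $\Omega=D^n$ and $|l|>\pi$, the flow blows up in finite time for every datum. The existence time is bounded in terms of $n$, $l$ and $\sup|h_0|$.

\noindent (b) If $\Omega=S^n$ and $|k|\ge3$, the flow blows up in finite time for every datum.

\noindent (c) For every $l\in\mathbb R$, respectively every $k\in\mathbb Z$, it blows up in finite time for some smooth data.
\end{theorem}

The number $\pi$ in (a) cannot be lowered, because the conformal maps $h=2\arctan(r/b)$ are steady states.

The strategy comes from the work of Iagar and Moll \cite{IM} on the $p$-harmonic flow from $D^2$ to $S^2$, $1<p<2$, which builds on \cite{CDY,GM}. Once the boundary value is out of reach of the steady states, they put below the solution an explicit subsolution whose scale decreases linearly in time. Their subsolution is a multiple of an arctangent and stays below $\pi$. This cannot work here, since steady states fill the strip $0<h<\pi$. We therefore prescribe explicitly the Pohozaev integral of the subsolution, and recover the subsolution by quadrature. This removes any restriction on $n$.

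\medskip
\noindent\textbf{Blow-up rate.} For $\theta\in[-1,1]$ let
\begin{equation}\label{mj}
m(\theta)=\frac{(1+(n-1)\theta^2)(1-\theta^2)}{n(1+\theta^2)},\qquad
j(\theta)=\frac{\theta\,(n-3-(n-1)\theta^2)}{1+\theta^2}.
\end{equation}
The rate is selected by the following eigenvalue problem, which is solved in the Appendix.

\begin{proposition}\label{prop.ode}
There exist $\alpha\in(1,\frac n{n-2})$, $\theta_1\in(1/\alpha,1)$ and positive functions $Y,P\in C^2([-1,\theta_1])$, smooth in $[-1,1/\alpha)$, such that $Y(-1)=n-2$,
\begin{equation}\label{YP}
n-\theta Y=nP(1-\alpha\theta),
\end{equation}
and the expression
\begin{equation}\label{M0}
\M_0:=m(n-\theta Y)Y'+Y\big[(1-2m)Y-n+2j+n\alpha mP\big]
\end{equation}
vanishes identically.
\end{proposition}

We set
$$\beta=\frac1{n-(n-2)\alpha}>\frac12,\qquad \gamma=(1+\alpha)\beta>1 .$$

\begin{theorem}\label{th.rate}
Let $\Omega=D^n$. Assume that the initial map is smooth in $\overline{D^n}$ and that
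\begin{equation}\label{data}
l>\pi,\qquad h_0'>0\quad\text{and}\quad rh_0'\ge|\sin h_0|\quad\text{in }[0,1].
\end{equation}
Then there is a regular solution in a maximal interval $[0,T)$, $T<\infty$, and there are constants $a_*,b_*>0$ with the following properties as $t\to T$.

\noindent (a) The scale $b(t):=2/h_r(t,0)$ satisfies $b(t)/(T-t)^\gamma\to b_*$. Moreover $h(t,b(t)\rho)\to2\arctan\rho$ in $C^\infty_{\rm loc}([0,\infty))$, and
$$(T-t)^{\gamma}\,\|\nabla{\bf u}(t)\|_\infty\to 2\sqrt n/b_* .$$

\noindent (b) We have
$$(T-t)^{-\alpha\beta}\big[h(t,(T-t)^\beta\xi)-\pi\big]\to W(\xi)\quad\text{in }C^\infty_{\rm loc}((0,\infty)).$$
Here $W$ is the increasing profile of a self-similar solution of ${\bf v}_t={\rm div}(|\nabla{\bf v}|^{n-2}\nabla{\bf v})$, with $\xi W\to-2b_*$ as $\xi\to0$ and $\xi^{-\alpha}W\to a_*$ as $\xi\to\infty$.

\noindent (c) The limit $h(T,r)$ exists for $r>0$, and $h(T,r)=\pi+(a_*+o(1))r^\alpha$ as $r\to0$.
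\end{theorem}

Condition \eqref{data} holds for $h_0=lr$, for every convex profile with $h_0'(0)>0$ and $l>\pi$, and for their $C^3$-small symmetric perturbations. No closeness to a bubble is required. Unlike in dimension two, there is no logarithm in the rate. The neck is self-similar of the second kind, as in the focusing problem for the porous medium equation \cite{AG,AA}.

The theorem is proved for any $\alpha$ as in Proposition \ref{prop.ode}, so $\alpha$ is unique and depends only on $n$. We have no closed formula for it. We make no claim about the rate for data that violate \eqref{data} or are not symmetric.

The proof of Theorem \ref{th.rate} has three parts.

\noindent (A) The maximum principle for the Pohozaev integral shows that exactly one bubble forms (Section \ref{sec.bounds}).

\noindent (B) We construct barriers for the slope $rh_r$ as a function of $(r,h)$ (Section \ref{sec.barriers}). They do not depend on time, so they can be used without knowing $T$. Maximum principles for first order expressions are a classical tool in blow-up problems; see \cite{FM}.

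\noindent (C) The barriers give the rate up to constants, and the strong maximum principle turns these bounds into limits (Section \ref{sec.rate}).

Below, $c$ and $C$ are positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Comparison principles}\label{sec.comp}

We use two standard facts.

\noindent\textbf{(R1)} If a weak solution of \eqref{flow} satisfies $|\nabla{\bf u}|\le K$ in $(-1,0)\times B_1$, then ${\bf u}$ and $\nabla{\bf u}$ are H\"older continuous in $(-\frac12,0)\times B_{1/2}$, with bounds depending only on $n$ and $K$. See \cite{DF} and \cite[Chapter IX]{DiB}.

\noindent\textbf{(R2)} Where $|\nabla{\bf u}|$ lies between two positive constants, the system is uniformly parabolic. There a regular solution is smooth for $t>0$, up to $r=1$, with local bounds on all derivatives. This follows from (R1) and Schauder theory near $r=0$, and from the scalar one-dimensional theory elsewhere \cite{LSU}. A smooth datum with nonvanishing gradient generates a regular solution, which can be continued as long as two such bounds hold \cite{PS}.

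\medskip
Put $s=\log r$, $q=h_s=rh_r$ and
$$H=H(h,q):=\big(q^2+(n-1)\sin^2h\big)^{(n-2)/2}\,(q^2-\sin^2h).$$
Up to a constant factor, $H$ is the boundary term in the Pohozaev identity on the ball of radius $r$. With $K=r^2J(h)$ we have
$$r^nF(h)=(K^{(n-2)/2}q)_s-(n-1)K^{(n-2)/2}\sin h\cos h,$$
and therefore
$$r^nqF(h)=\Big(K^{(n-2)/2}q^2-\frac1nK^{n/2}\Big)_s=\frac{n-1}n\,H_s .$$
From now on we absorb the factor $(n-1)/n$ into $t$ and $F$, which does not affect the theorems. Where $q>0$, equation \eqref{eq} then reads
\begin{equation}\label{eqH}
r^nq\,h_t=H_s .
\end{equation}
Note that $H_q=nq(q^2+\sin^2h)K^{(n-4)/2}>0$ there.

\begin{lemma}\label{lem.comp}
Let $h$ be a regular solution. Let $f$ be of class $C^{1,2}$ in $\{t_1\le t\le t_2,\ r_1(t)\le r\le r_2\}$, where $r_1$ is continuous and positive. Assume that $J(f)>0$ and that $f$ is a strict subsolution. If $f<h$ on the parabolic boundary, then $f<h$ everywhere.
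\end{lemma}

\begin{proof}
At a first contact point $J(h)=J(f)>0$, so $h$ is smooth nearby. There $h_{rr}\ge f_{rr}$ and $h_t\le f_t$, which contradicts the strict inequality satisfied by $f$.
\end{proof}

If $M\in\frac\pi4+\pi\mathbb N$, the constant $-M$ is a strict subsolution. Hence, on either domain,
\begin{equation}\label{lowM}
h_0>-M\quad\text{implies}\quad h>-M .
\end{equation}

The second principle concerns the slope. Suppose that $q>|\sin h|$, and set
$$U=\log H,\qquad\theta=-\frac{\sin h}q\in(-1,1),\qquad\kappa=-\cos h,\qquad\Lambda=\frac{H}{r^nq^2}.$$
Then $H=q^ng(\theta)$, where $g=(1+(n-1)\theta^2)^{(n-2)/2}(1-\theta^2)$. The functions \eqref{mj} satisfy
\begin{equation}\label{ids}
\frac{g'}g=\frac jm,\qquad 1+\theta j=nm,\qquad 0\le m\le\frac13,\qquad 2|j|\le n-1,\qquad j(\pm1)=\mp1,
\end{equation}
and $m=1-|\theta|+O((1-|\theta|)^2)$.

We regard $q$ and $\theta$ as functions of the independent variables $(s,h,U)$, and we write $X=\partial_s+q\partial_h$. Differentiating $U=n\log q+\log g(\theta)$ and $q\theta=-\sin h$ gives
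\begin{equation}\label{fields}
X\log q=-\kappa j,\qquad X\theta=n\kappa m,\qquad\partial_U\log q=m,\qquad\partial_U\theta=-\theta m.
\end{equation}
For a $C^2$ function $Z(s,h,U)$ with $\partial_UZ>0$, define $y=y[Z]:=-XZ/\partial_UZ$ and
\begin{equation}\label{M}
\M[Z]:=(X+y\partial_U)y+y\Big[(1-2m)y-n+2\kappa j-m\frac{\partial_sZ}{\partial_UZ}\Big].
\end{equation}

\begin{lemma}\label{lem.slope}
Let $h$ be a smooth solution of \eqref{eqH} with $q>|\sin h|$, and let $z(t,s)=Z(s,h,U)$. Then $z_s=(U_s-y)\,\partial_UZ$ and, for some continuous function $e$,
\begin{equation}\label{eqz}
z_t=\frac\Lambda m\big(z_{ss}+\M[Z]\,\partial_UZ\big)+e\,z_s .
\end{equation}
\end{lemma}

\begin{proof}
Along the solution, the total $s$-derivative is $X+U_s\partial_U$. This gives the formula for $z_s$. Consequently, modulo multiples of $z_s$,
\begin{equation}\label{mod}
U_s\equiv y,\qquad U_{ss}\equiv(X+y\partial_U)y+z_{ss}/\partial_UZ.
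\end{equation}
Let $\nu=h_t/q$, so that $\nu=\Lambda U_s$ by \eqref{eqH}. From $q_t=\nu q_s+\nu_sq$ we get $U_t=\nu U_s+\nu_s/m$, whence
$$z_t-\nu z_s=-\nu\,\partial_sZ+\frac{\nu_s}m\,\partial_UZ .$$
Since $q_s/q=mU_s-\kappa j$, we have $\nu_s=\Lambda\big(U_{ss}+U_s[(1-2m)U_s-n+2\kappa j]\big)$. Inserting \eqref{mod} proves \eqref{eqz}.
\end{proof}

Thus $z_t>0$ at any spatial minimum where $\M[Z]>0$, and $z_t<0$ at any spatial maximum where $\M[Z]<0$.

If we write $h=\pi+w$ and replace $\sin h$ by $-w$ and $\kappa$ by $1$, we obtain what we call the \emph{flat equation}. It is the system in Theorem \ref{th.rate}(b) for ${\bf v}=w\,x/r$. Formulas \eqref{fields} and Lemma \ref{lem.slope} remain valid for it, and it is invariant under $w\mapsto\rho^{-\alpha}w(\rho^{1/\beta}t,\rho r)$, $\rho>0$.

\section{Blow-up in finite time}\label{sec.blow}

Fix $L\in(\pi,3\pi/2]$ and $M>0$. In this section the constants depend only on $n,L,M$. For $\e>0$ and $x\in[-M,L]$, define $Q(\e,x)>|\sin x|$ and $R(\e,x)$ by
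$$H(x,Q)=G(\e,x):=\e^ne^x+(x-\pi)_+^{n+1},\qquad R(\e,x)=\exp\Big(-\int_x^L\frac{dx'}{Q(\e,x')}\Big).$$
Let $\e(t)=\cot(\delta t)$ for $0<t<T_*:=\pi/(2\delta)$. Define $f(t,\cdot)$ on $[R(\e(t),-M),1]$ by
$$f\big(t,R(\e(t),x)\big)=x .$$
Thus $f(t,\cdot)$ increases from $-M$ to $L$, and $\e(t)$ vanishes linearly at $T_*$.

\begin{proposition}\label{prop.sub}
If $\delta>0$ is small, then $0\le2^nf_t<F(f)$. Moreover $R(\e,\pi)\le C\e$, and $R(\e,-M)\to1$ as $\e\to\infty$.
\end{proposition}

\begin{proof}
For $q>|\sin x|$ we have $q^{n-1}(q-|\sin x|)\le H\le Cq^n$ and $H_q\asymp q^{n-1}$. Hence
\begin{equation}\label{Q}
Q-|\sin x|\le\min\{G^{1/n},GQ^{1-n}\},\qquad Q\asymp|\sin x|+\e .
\end{equation}
This gives the last assertion, and also
$$0\le S:=\partial_\e\log R=\int_x^L\frac{G_\e\,dx'}{Q^2H_q}\le C\e^{n-1}\int_x^L\frac{dx'}{(|\sin x'|+\e)^{n+1}} .$$
Now $f_s=Q$, $f_t=\delta(1+\e^2)QS$, and $r^nF(f)=G_x$. So it is enough to prove that
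\begin{equation}\label{goal}
(1+\e^2)R^nQS\le CG_x .
\end{equation}
Write $w=x-\pi$, and note that $G_x\asymp\e^n+w_+^n$.

\step{Case 1: $\e\ge1$.} Here $R\le1$, $Q\le C\e$ and $S\le C\e^{-2}$, so \eqref{goal} holds.

\step{Case 2: $\e\le1$, $w\ge0$.} By \eqref{Q},
$$0\le\frac1{\sin w}-\frac1Q\le C(\e^nw^{-n-1}+1).$$
The right-hand side has bounded integral over $\e\le w\le L-\pi$. Thus $R\le Cw$ for $w\ge\e$. Since $R$ is increasing and $R\le1$, we get $R\le C(w+\e)$ for all $w\ge0$, and in particular $R(\e,\pi)\le C\e$. Also $Q\le C(w+\e)$ and $S\le C\e^{n-1}(w+\e)^{-n}$. Therefore
$$R^nQS\le C\e^{n-1}(w+\e)\le C(\e^n+w^n).$$

\step{Case 3: $\e\le1$, $w<0$.} By \eqref{Q}, $Q\le|w|+C_1\e$, whence
$$R\le R(\e,\pi)\,\frac{C_1\e}{|w|+C_1\e}.$$
So $R\le C\e$ and $RQ\le C\e^2$. Since $S\le C/\e$, we obtain $R^nQS\le C\e^n$.
\end{proof}

The factor $2^n$ makes $f$ a strict subsolution on $S^n$ as well.

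\begin{proof}[Proof of Theorem \ref{th.blow}]
(a) We may assume $l>\pi$. Choose $L<l$, and $M$ as in \eqref{lowM}. Suppose that $h$ is regular beyond $T_*$. As $t\to0$ the domain of $f(t,\cdot)$ shrinks to $\{1\}$, so $f<h$ for small $t$. We also have $f<h$ at both endpoints of this domain for all $t<T_*$. Lemma \ref{lem.comp} gives
$$h\big(t,R(\e(t),\pi)\big)>\pi,\qquad t<T_*.$$
Since $R(\e(t),\pi)\to0$, this contradicts the continuity of $h$ at $(T_*,0)$. The argument uses only that $h>-M$ and $h(\cdot,1)>L$ during a time interval of length $T_*$, and it applies on both domains.

(b) Let $k\ge3$ and suppose that $h$ is global. Then $\tilde h(t,r)=k\pi-h(t,1/r)$ is also a global solution. Choose $M$ with $h,\tilde h>-M$, and let $L=5\pi/4$. By the energy inequality, $h_r(t,\cdot)$ is bounded in $L^n(\frac12,2)$ and $h_t\in L^2((0,\infty)\times(\frac12,2))$. Hence the oscillation of $h(\cdot,1)$ over $[t_0,t_0+T_*]$ tends to $0$ as $t_0\to\infty$. One of $h(t_0,1)$ and $\tilde h(t_0,1)$ is at least $3\pi/2$. For large $t_0$ the corresponding solution stays above $L$ at $r=1$ during this interval, which is impossible.

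(c) We adapt the localization argument of \cite{BDH,IM}. Choose $M\in\frac\pi4+\pi\mathbb N$ larger than $|l|$, respectively $|k|\pi$, and let $L=3\pi/2$. On $[\frac14,\frac34]$ let $\phi(r)=7\pi/4-K_1(r-\frac12)^2$, with $K_1$ so large that $\phi\le-M$ at the endpoints. For large $K_2$, the function $\phi-K_2t$ is a strict subsolution with $J>0$ for $t\le\tau:=\pi/(4K_2)$, and $\tau<T_*$. The function $f(t+T_*-\tau,2r)$ is a strict subsolution too.

Take any smooth datum $h_0>-M$ with the required boundary values which lies strictly above both subsolutions at $t=0$. If $h$ were regular beyond $\tau$, the first one would give $h(t,\frac12)>L$ for $t\le\tau$. The second one would then give the same contradiction as in (a).
\end{proof}

\section{Bounds on the derivative}\label{sec.bounds}

From now on we assume the hypotheses of Theorem \ref{th.rate}, and constants may depend on $h_0$. Let $[0,T)$ be the maximal interval in which there is a regular solution with $h_r>0$ in $[0,1]$. Then $0<T<\infty$, by (R2) and Theorem \ref{th.blow}.

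With $\nu=h_t/q=r^{-n}q^{-2}H_s$ we have $H_t=\nu H_s+qH_q\nu_s$, that is,
\begin{equation}\label{Ht}
H_t=a\big[H_{ss}-(n+2q_s/q)H_s\big]+\nu H_s,\qquad a=\frac{H_q}{r^nq}>0 .
\end{equation}
Moreover $H=0$ at $r=0$, and $H_s=0$ at $r=1$ by \eqref{eqH}. For $t>0$, $h$ extends to a smooth odd function of $r$. So $V:=r^{-n-2}H$ is smooth and even, and
\begin{equation}\label{Vt}
V_t=r^2a\Big(V_{rr}+\frac{n+3}rV_r\Big)+\Big(\nu-2r^2a\,\frac{h_{rr}}{rh_r}\Big)\big(rV_r+(n+2)V\big).
\end{equation}
This is a linear parabolic equation with smooth coefficients in the unit ball of $\mathbb R^{n+4}$. Evaluating $\nu$ at $r=0$ gives
\begin{equation}\label{bdot}
-\frac{b'}b=\frac{n+2}4\,b^2\,V(t,0).
\end{equation}

\begin{lemma}\label{lem.bounds}
We have $V>0$ in $(0,T)\times[0,1]$, and $b$ is decreasing. For $T/2\le t<T$,
\begin{equation}\label{apriori}
H\le Cr^{1/2},\qquad q\le C,\qquad 2\arctan(r/b)\le h\le\pi+Cr .
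\end{equation}
\end{lemma}

\begin{proof}
By \eqref{data}, $H\ge0$ at $t=0$. The maximum principle and Hopf's lemma for \eqref{Ht} give $H\ge0$ for all $t$. Since $H>0$ where $h=\pi$, the strong maximum principle for \eqref{Vt} and Hopf's lemma give $V>0$ for $t>0$. Then $b'<0$ by \eqref{bdot}. Also $\tan(h/2)/r$ increases with $r$ while $h<\pi$, which gives the lower bound for $h$.

For $Z=U-s/2$ we have $y=\frac12$ and, by \eqref{ids},
$$\M[Z]=\tfrac12\big[\tfrac12(1-m)-n+2\kappa j\big]<0 .$$
Moreover $z\to-\infty$ as $r\to0$, and $z_s=-\frac12$ at $r=1$. By Lemma \ref{lem.slope}, $\max z(t,\cdot)$ does not increase. This proves the bound for $H$, and hence the bound for $q$.

Finally, choose $\tau\in(0,T/2)$ with $h(\tau,\cdot)-\pi<h_0$. The solutions $h(t+\tau,r)-\pi$ and $h(t,r)$ are strictly ordered on the parabolic boundary, and both have positive slope. By the strong maximum principle they stay ordered. So $h(t,r)\le\pi+h(t-\tau,r)\le\pi+Cr$.
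\end{proof}

The last bound excludes towers of bubbles. For $n=2$ this was done by van der Hout \cite{vdH}, also by comparison.

By \eqref{apriori} and (R1), $h$ and $h_r$ extend continuously to $(0,T]\times(0,1)$. Where $\sin h\ne0$, the extension is smooth by (R2), and $H>0$ up to $t=T$ by the strong maximum principle.

\begin{lemma}\label{lem.bubble}
As $t\to T$, we have $b(t)\to0$, $b(t)\|\nabla{\bf u}(t)\|_\infty\to2\sqrt n$, and
$$h\big(t+b(t)^n\tau,\,b(t)\rho\big)\to2\arctan\rho\quad\text{in }C^\infty_{\rm loc}(\mathbb R\times[0,\infty)).$$
In particular, $T$ is the maximal existence time of the regular solution.
\end{lemma}

\begin{proof}
Since $H\ge0$, we have $h_r\le|\nabla{\bf u}|\le\sqrt n\,h_r$, with equality on the right at $r=0$. Let $N(t)$ be the maximum of $h_r$ over $[0,t]\times[0,1]$.

\step{Step 1. $N$ is unbounded.} Otherwise $h\le\pi/2$ in a fixed interval $[0,2r_1]$, and there $h_r\ge\sin h/r\ge c$ by Lemma \ref{lem.bounds}. As noted above, $H(t,r_1)\ge c$ for $t\in[T/2,T]$. The minimum principle for \eqref{Ht} gives $H\ge c$ for $r\ge r_1$. Hence $h_r\asymp1$ everywhere, and (R2) contradicts the maximality of $T$.

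\step{Step 2. Rescaling.} Let $t_i\to T$ and $N_i=N(t_i)$. By (R1), a subsequence of $h(t_i+N_i^{-n}\tau,\rho/N_i)$ converges, together with the $\rho$-derivatives, locally uniformly for $\tau\le0$ and $\rho\ge0$. By \eqref{apriori} the limit satisfies $\rho h_\rho=|\sin h|$. So it equals $2\arctan(\sigma(\tau)\rho)$, with $\sigma\ge0$. It is a weak solution whose time slices are steady states, hence $\sigma$ is constant.

Suppose first that $N_i=\max h_r(t_i,\cdot)$. Since $q\le C$, this maximum is attained at some $\rho\le C$, and therefore $\sigma=\frac12$. Thus $h_r(t,0)/N(t)\to1$ along such times. Since $h_r(\cdot,0)$ is increasing, the same holds along all times. Hence $\sigma=\frac12$ for every sequence.

The limit is nondegenerate, so the convergence is smooth by (R2). In particular $(b^n)'\to0$. It follows that $b^n=o(T-t)$ and that $b(t+b(t)^n\tau)/b(t)\to1$ for bounded $\tau$. This extends the convergence to $\tau>0$.
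\end{proof}

\section{Barriers for the slope}\label{sec.barriers}

Write $\theta_*=1/\alpha$ and $P_0=P(-1)$. By \eqref{YP},
\begin{equation}\label{P0}
n(1+\alpha)P_0=2n-2,\qquad n\alpha P_0=n-1/\gamma .
\end{equation}
For $\theta>0$, relation \eqref{YP} says that $Y=n(1-P)/\theta+n\alpha P$. For any pair $(Y,P)$ related in this way, \eqref{M0} becomes
\begin{equation}\label{M0P}
\M_0=B(\theta,P)-\frac{n^2\alpha^2m}\theta(\theta-\theta_*)^2PP',\qquad
B:=\frac{n^2m(P-1)}{\theta^2}+Y\big[(1-m)Y-n+2j\big].
\end{equation}
Using $1+\theta j=nm$, we find
\begin{equation}\label{B}
B(\theta,0)=\frac n\theta\Big(\frac{n-2}\theta-n\Big),\qquad B(\theta_*,P)=B_1(P-P_*).
\end{equation}
Here $B_1=n^2\alpha^2m(\theta_*)$ and $P_*$ are positive constants, because $1<\alpha<\frac n{n-2}$.

\subsection{The flat equation}

\begin{lemma}\label{lem.flat}
The restriction of $(Y,P)$ to $[-1,\theta_*]$ has two extensions $(Y^\pm,P^\pm)\in C^1([-1,1])$ which satisfy \eqref{YP}, $P^\pm>0$, and $\pm\M_0^\pm>0$ in $(\theta_*,1]$.
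\end{lemma}

\begin{proof}
Choose constants $0<p^-<P_*<p^+$ such that $\pm B(\cdot,p^\pm)>0$ in $[\theta_*,1]$. A small $p^-$ works by \eqref{B}. For large $p^+$, both terms of $B$ are bounded below; the first is large near $\theta_*$, and the second is large away from $\theta_*$.

In $[\theta_*,\theta_*+\delta]$ put $\omega=3x^2-2x^3$, where $x=(\theta-\theta_*)/\delta$, and let $P^\pm=P+\omega(p^\pm-P)$. Beyond this interval let $P^\pm=p^\pm$. Subtract \eqref{M0P} for $P$ from \eqref{M0P} for $P^\pm$. Since $P(\theta_*)=P_*$ and $0\le(\theta-\theta_*)\omega'\le2\omega$, we get
$$\M_0^\pm=\omega\,\big[B_1(p^\pm-P_*)+O(\delta)\big]\quad\text{in }[\theta_*,\theta_*+\delta].$$
It remains to take $\delta$ small.
\end{proof}

Define
$$Z_0^\pm=n\log q-n\alpha s+\varphi^\pm(\theta),\qquad m\,(\varphi^\pm)'=j+\alpha-\frac{Y^\pm}{nP^\pm},\qquad\varphi^\pm(0)=0 .$$
By \eqref{fields} and \eqref{YP},
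$$\partial_UZ_0^\pm=m\big(n-\theta(\varphi^\pm)'\big)=\frac1{P^\pm},\qquad XZ_0^\pm=-\kappa\frac{Y^\pm}{P^\pm}-n\alpha(1-\kappa).$$
The first identity implies
\begin{equation}\label{phi}
\varphi^\pm(\theta)=\frac{\log(1-|\theta|)}{P^\pm(\theta)}+O(1)\quad\text{in }(-1,1).
\end{equation}
For the flat equation, where $\kappa=1$, we obtain
\begin{equation}\label{flat}
y[Z_0^\pm]=Y^\pm(\theta),\qquad\pm\M[Z_0^\pm]=\pm\M_0^\pm(\theta)\ge0 .
\end{equation}

\subsection{The full equation}

We add two corrections. The first absorbs the curvature of the target in the neck. The second continues the barrier through the bubble.

\begin{proposition}\label{prop.barrier}
There is $\chi\in C^2([-1,1])$ with the following property. For every small $d>0$ there are $\delta_0>0$ and smooth functions $\eta^\pm$ on $(0,\infty)$, vanishing for $h\ge\pi-d$, such that
$$Z^\pm=Z_0^\pm\pm q^{1/2}\chi(\theta)+\eta^\pm(h)$$
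satisfy:

\noindent (a) $\partial_UZ^\pm\asymp1$ and $\pm\M[Z^\pm]>0$ in
$$\mathcal R=\{|h-\pi|\le d,\ H\le d^n\}\cup\{0<h\le\pi-d,\ 1+\theta\le\delta_0\};$$

\noindent (b) $\pm(y[Z^\pm]-n-2)$ has a positive limit as $(h,\theta)\to(0,-1)$;

\noindent (c) for some $c>0$, $\M[Z^+-\e(1+\theta)]\ge c\,\e(1+\theta)$ whenever $0<h<\pi$ and $\e,\,1+\theta\in(0,c)$.
\end{proposition}

\begin{proof}
We omit the superscripts on $Y^\pm$ and $P^\pm$.

\step{Step 1. Expansion in the neck.} Let $\lambda=q^{1/2}$. For $|h-\pi|<\pi/2$ we have $\kappa=(1-\theta^2\lambda^4)^{1/2}$. By \eqref{fields}, the quantities $y$ and $\M$ associated with $Z_0^\pm\pm\lambda\chi$ depend only on $(\lambda,\theta)$. They can be expanded in $\lambda$, uniformly for $\theta\in[-1,1]$. Put
$$\psi=mY-j,\qquad v=m(n-\theta Y)=1-\theta\psi,\qquad\mu=P\big(v\chi'+\tfrac12\psi\chi\big).$$
When $\kappa=1$, the field $X+Y\partial_U$ acts on functions of $(\lambda,\theta)$ as $v\partial_\theta+\frac12\psi\lambda\partial_\lambda$. Hence $y=Y\mp\lambda\mu+O(\lambda^2)$, and \eqref{M} gives
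\begin{equation}\label{expand}
\M[Z_0^\pm\pm\lambda\chi]=\M_0^\pm\pm\lambda\,\mathcal L\chi+O(\lambda^2),
\end{equation}
where
\begin{align*}
\mathcal L\chi={}&-v\mu'-\big[\tfrac12\psi-\theta mY'+2(1-2m)Y-n+2j+n\alpha mP\big]\mu\\
&+n\alpha m^2P^2Y\big(\theta\chi'-\tfrac12\chi\big).
\end{align*}
Write $\mathcal L\chi=a_2\chi''+a_1\chi'+a_0\chi$. The coefficients are continuous, and in $[-1,\theta_*]$ they are the same for both signs. The function $v$ is positive in $(-1,\theta_*)$ and vanishes at the endpoints, where $\psi(-1)=-1$ and $\psi(\theta_*)=\alpha$. Therefore
\begin{equation}\label{coef}
a_2=O((1+\theta)^2),\quad a_1=O(1+\theta),\quad a_0(-1)=\tfrac12P_0(n-\tfrac52)>0,\quad a_1(\theta_*)>0 .
\end{equation}

\step{Step 2. Choice of $\chi$.} We claim that there is $\chi\in C^2([-1,1])$, constant near $-1$, with $\mathcal L\chi>0$ in $[-1,\theta_*]$.

Let $E>0$ solve $vE'+\frac12\psi E=0$ in $(-1,\theta_*)$. Then
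$$\mathcal L(-E)=n\alpha m^2P^2Y\frac E{2v}>0 .$$
Near $-1$, $E$ is $(1+\theta)^{1/(4n-4)}$ times a smooth function. At the other end, $-E'/E\to+\infty$.

Choose $\theta_2<\theta_*$ close to $\theta_*$, and replace $-E$ in $[\theta_2,1]$ by its tangent line at $\theta_2$. In $[\theta_2,\theta_*]$ the values of this line are negligible compared with its positive slope. So $\mathcal L$ is positive on it, by \eqref{coef}. Both one-sided values at $\theta_2$ being positive, we may mollify near $\theta_2$. We obtain $\chi_1\in C^2((-1,1])$ with $\mathcal L\chi_1>0$ in $(-1,\theta_*]$.

Since $a_0(-1)>0$, adding a small positive constant to $\chi_1$ makes $\mathcal L\chi_1$ bounded below by a positive number in $(-1,\theta_*]$. Finally, we cut off the term $-E$ at the scale $1+\theta\sim\delta$. By \eqref{coef} this produces an error $O(\delta^{1/(4n-4)})$, and the claim follows for small $\delta$.

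By continuity, $\mathcal L\chi\ge c$ in a slightly larger interval, where $\pm\M_0^\pm\ge0$. In the rest of $[-1,1]$ we have $\pm\M_0^\pm\ge c$. So \eqref{expand} has the sign $\pm$ for all small $\lambda>0$. In the first part of $\mathcal R$ we have $q\le|\sin h|+H^{1/n}\le2d$. This proves (a) there.

\step{Step 3. Choice of $\eta^\pm$.} Let $0<h<\pi$ and let $\theta$ be near $-1$. Then $q=\sin h/|\theta|$, $\chi$ is constant, and $Y,P$ are smooth. Put $D=\sin h\,\frac d{dh}$. By \eqref{fields}, $y[Z^\pm]$ and $\M[Z^\pm]$ are smooth functions of
\begin{equation}\label{vars}
\theta,\quad\sqrt{\sin h},\quad\cos h,\quad D\eta^\pm,\quad D^2\eta^\pm,
\end{equation}
up to $\theta=-1$. At $\theta=-1$ we have $m=0$ and $\partial_UZ^\pm=1/P_0$, and
$$y=y_0(h)-P_0D\eta^\pm,\qquad\M=Dy+y(y-n-2\cos h),$$
where $y_0$ corresponds to $\eta^\pm=0$. Let $A=\tan^n(h/2)\sin^2h$, so that $DA=(n+2\cos h)A$. For $y>0$ the last formula reads
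$$\M=y^2(1-\omega),\qquad\omega:=\frac{D(A/y)}A .$$

As $h\to\pi$ we have $y_0\to n-2$. By \eqref{expand}, the function $\omega_0$ associated with $y_0$ satisfies $\pm(1-\omega_0)\asymp(\pi-h)^{1/2}$. Moreover $A/\sin h\asymp(\pi-h)^{1-n}$, and $(\pi-h)^{3/2-n}$ is not integrable, since $n\ge3$. Consequently
$$\pm\Big(\int_0^h\frac{A(x)}{\sin x}\,dx-\frac{A(h)}{y_0(h)}\Big)\to+\infty\quad\text{as }h\to\pi .$$
So for small $d$ we can choose a smooth positive function $\omega$ on $[0,\pi)$, equal to $\omega_0$ in $[\pi-d,\pi)$, such that
$$\pm(1-\omega)>0,\qquad\int_0^{\pi-d}\frac{\omega A}{\sin x}\,dx=\frac A{y_0}(\pi-d).$$
Define $y$ by $A/y=\int_0^h\omega A/\sin x\,dx$. Then $y$ is smooth and positive in $[0,\pi)$, $y=y_0$ for $h\ge\pi-d$, and $y(0)=(n+2)/\omega(0)$.

Now define $\eta^\pm$ by $P_0D\eta^\pm=y_0-y$ and $\eta^\pm=0$ for $h\ge\pi-d$. The quantities \eqref{vars} are then continuous for $h\in[0,\pi]$, and $\pm\M\ge c$ in $[0,\pi-d]\times\{\theta=-1\}$. By continuity, (a) holds in the second part of $\mathcal R$ if $\delta_0$ is small. The value of $y(0)$ gives (b).

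\step{Step 4. Proof of (c).} The difference $\M[Z^+-\e(1+\theta)]-\M[Z^+]$ is a smooth function of $\e$ and of \eqref{vars}. It vanishes for $\e=0$ and for $\theta=-1$. So it equals $\e(1+\theta)N(\e,h,\theta)$, with $N$ continuous for $h\in[0,\pi]$.

At $h=\pi$, to first order in $\e$, the perturbation changes $y$ by $\e Pv$, where $v=(2n-2)(1+\theta)+O((1+\theta)^2)$. It changes $\M$ by
$$\e\big[v(Pv)'+(n-2)Pv+O((1+\theta)^2)\big].$$
Thus $N(0,\pi,-1)=P_0(2n-2)(3n-4)>0$. Together with (a), this proves (c) for $h$ near $\pi$. For the other values of $h$, $N$ is bounded and $\M[Z^+]\ge c$ near $\theta=-1$, so (c) holds as well.
\end{proof}

\section{The blow-up rate}\label{sec.rate}

Fix $d<l-\pi$ as in Proposition \ref{prop.barrier}. Let $z^\pm$ be the values of $Z^\pm$ along the solution, and put $w=h-\pi$. By Lemma \ref{lem.bubble} there is $t_0\in(T/2,T)$ such that $1+\theta\le\delta_0$ whenever $t\ge t_0$ and $h\le\pi-d$.

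\subsection{Two-sided bounds}

\begin{proposition}\label{prop.two}
We have $z^+\ge-C$ and $z^-\le C$ in $\Sigma=\{t_0\le t<T,\ 0<h\le\pi+d\}$. Moreover $b(t)\asymp(T-t)^\gamma$.
\end{proposition}

\begin{proof}
Since $V(t,0)>0$, we have $U_s\to n+2$ as $r\to0$. By Lemma \ref{lem.slope} and Proposition \ref{prop.barrier}(b),
\begin{equation}\label{origin}
\pm z^\pm\to+\infty\quad\text{as }r\to0,\text{ locally uniformly in }t\in[t_0,T).
\end{equation}
In particular $\pm z^\pm$ is bounded below at $t=t_0$.

By \eqref{apriori}, the set $\{t_0\le t\le T,\ h=\pi+d\}$ is compact in $(0,T]\times(0,1)$, so $H\ge c$ on it. At the points of $\Sigma$ where the solution is not in $\mathcal R$, we have $|w|\le d$ and $H>d^n$. In both cases \eqref{apriori} gives $r\asymp q\asymp g(\theta)\asymp1$, so $z^\pm$ is bounded.

At any other point of $\Sigma$ with $t>t_0$, Lemma \ref{lem.slope} and Proposition \ref{prop.barrier}(a) prevent $\pm z^\pm$ from attaining its minimum over $\Sigma\cap\{t\le t_1\}$, for any $t_1<T$. This proves the first assertion.

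At $r=b(t)$ we have $h\to\pi/2$, $q\to1$ and $H\asymp1+\theta$. By \eqref{phi},
$$z^\pm=P_0^{-1}\log H-n\alpha\log b+O(1)$$
there. By \eqref{P0}, $H(t,b(t))\asymp b^{n-1/\gamma}$. After the rescaling of Lemma \ref{lem.bubble}, equation \eqref{Vt} is uniformly parabolic with bounded coefficients on compact sets. Harnack's inequality then gives, for each fixed $K$,
\begin{equation}\label{harnack}
V(t,r)\asymp b(t)^{-2-1/\gamma},\qquad 0\le r\le Kb(t).
\end{equation}
By \eqref{bdot}, $-(b^{1/\gamma})'\asymp1$. We conclude by integrating from $t$ to $T$.
\end{proof}

In the region $\{t\ge t_0,\ |w|\le d\}$, the proposition says that
\begin{equation}\label{neck}
-C-\varphi^+(\theta)\le n\log(q/r^\alpha)\le C-\varphi^-(\theta).
\end{equation}
We deduce that, in the same region,
\begin{equation}\label{neck2}
cr^\alpha\le q\le C(|w|+r^\alpha),\qquad-2b/r\le w\le Cr^\alpha .
\end{equation}
The first inequality holds because $\varphi^+$ is bounded above. The second follows from \eqref{neck} if $|\theta|\le\frac12$, and from the definition of $\theta$ otherwise. The third follows from \eqref{apriori}. For the last one, consider the maximum of $w/r^\alpha$ over $\{0\le w\le d\}$ at a fixed time. If it is attained where $w=d$, then $r\ge c$. Otherwise $q=\alpha w$ at that point, so $0<\theta\le\theta_*$, and \eqref{neck} gives $q\le Cr^\alpha$.

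The next lemma links the bubble to the neck.

\begin{lemma}\label{lem.inner}
There is $\xi_0>0$ such that, as $t\to T$ and uniformly for $\xi=r/(T-t)^\beta\le\xi_0$,
$$h<\pi,\qquad1+\theta\le C\xi^{2n-2}+o(1),\qquad\Lambda\ge\frac c{T-t},$$
and
$$\Gamma:=\frac rb\cot\frac h2=1+O(\xi^{2n-2})+o(1).$$
\end{lemma}

\begin{proof}
Where $h\le\pi-d$, this follows from Lemma \ref{lem.bubble} and \eqref{harnack}, since $\Lambda=V/h_r^2$.

Now increase $r$ from the point where $h=\pi-d$, as long as $\xi\le\xi_0$ and $\Gamma\ge\frac12$. In this range $h<\pi$, $\theta<0$, and $\Gamma\le1$ by \eqref{apriori}. Hence $q\ge\sin h\asymp b/r$. By \eqref{neck}, \eqref{phi} and \eqref{P0},
$$1+\theta\asymp(r^\alpha/q)^{nP_0}\le C(r^{1+\alpha}/b)^{nP_0}\asymp\xi^{2n-2}.$$
If $\xi_0$ is small, it follows that $|\theta|\ge\frac12$. Then $q\asymp b/r$ and $1+\theta\asymp\xi^{2n-2}$. Integrating $(\log\Gamma)_s=(1+\theta)/\theta$ gives the estimate for $\Gamma$. In particular $\Gamma$ does not reach $\frac12$ while $\xi\le\xi_0$. Finally,
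$$\Lambda\asymp r^{-n}q^{n-2}(1+\theta)\asymp b^{n-2}(T-t)^{-(2n-2)\beta}\asymp(T-t)^{-1},$$
as claimed.
\end{proof}

\subsection{Convergence. Proof of Theorem \ref{th.rate}}

\noindent\textbf{Step 1. Compactness.} For small $\rho>0$ let
$$w_\rho(\tau,\xi)=\rho^{-\alpha}\,w\big(T+\rho^{1/\beta}\tau,\rho\xi\big),\qquad\tau\le0 .$$
Consider a compact subset of $(-\infty,0]\times(0,\infty)$. By \eqref{neck2} and $b\asymp(T-t)^\gamma$, the functions $w_\rho$ are bounded on it and $\partial_\xi w_\rho\asymp1$, uniformly as $\rho\to0$. By \eqref{neck} and \eqref{phi}, $\theta$ stays away from $\pm1$.

The equations solved by $w_\rho$ are thus uniformly parabolic, and they converge smoothly to the flat equation. By interior estimates \cite{LSU}, every sequence $\rho_i\to0$ has a subsequence along which $w_{\rho_i}$ converges in $C^\infty_{\rm loc}((-\infty,0]\times(0,\infty))$. The limit $\bar w$ solves the flat equation.

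The function $Z_0^+$ is invariant under this rescaling, and $q^{1/2}\chi\to0$. So $z^+$ converges to $\zeta$, the value of $Z_0^+$ along $\bar w$. We have
$$\zeta\ge z_*:=\liminf_{(t,r)\to(T,0)}z^+(t,r)>-\infty .$$

\step{Step 2. Every limit satisfies $\zeta\equiv z_*$.} By \eqref{flat} and \eqref{eqz}, $\zeta$ is a supersolution of a linear parabolic equation. Suppose that $\zeta\not\equiv z_*$. By the strong maximum principle, $\zeta>z_*$ in $[\tau_0,0]\times(0,\infty)$ for some $\tau_0<0$. After multiplying $\rho_i$ by a constant, we may assume $\tau_0=-2$. We shall propagate this strict inequality to the origin.

Work in the variables $(\tau,\xi)$ associated with $\rho_i$, in the rectangle $[-2,-1]\times(0,\xi_1]$. Let $\tilde z=z^+-\e(1+\theta)$. We combine Lemma \ref{lem.slope}, Proposition \ref{prop.barrier}(c), Lemma \ref{lem.inner} and the bound $m\le C(1+\theta)$. For small $\xi_1,\e$ and large $i$, they give
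$$\tilde z_\tau\ge4c_1\e\quad\text{at every interior spatial minimum of }\tilde z,$$
where $c_1>0$ is independent of $\xi_1$, $\e$ and $i$. Fix $\xi_1$ so small that $1+\theta\le c_1$ in the rectangle for large $i$. Then fix $\e$ so small that $\zeta>z_*+3c_1\e$ on $[-2,0]\times\{\xi_1\}$.

In view of \eqref{origin}, the function $\tilde z-3c_1\e(\tau+2)$ attains its minimum over the rectangle at $\tau=-2$ or at $\xi=\xi_1$. There it is at least $z_*-c_1\e-o(1)$. Hence $z^+\ge z_*+2c_1\e-o(1)$ for $\tau=-1$ and $\xi\le\xi_1$.

So, for one large $i$, we have $z^+\ge z_*+c_1\e$ on the parabolic boundary of $[-1,0)\times(0,\xi_1]$. In this set the solution lies in $\mathcal R$, by \eqref{apriori}. By Lemma \ref{lem.slope} the inequality therefore holds in the whole set. This contradicts the definition of $z_*$.

\step{Step 3. Uniqueness of the limit.} Define $r_0(t)$ by $h(t,r_0(t))=\pi$. Lemma \ref{lem.inner} and \eqref{neck2} show that $r_0\asymp(T-t)^\beta$. At $r=r_0$ we have $\theta=0$. So Step 2 and \eqref{flat} give
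$$q/r_0^\alpha\to q_*:=e^{z_*/n},\qquad U_s\to Y(0)\qquad\text{as }t\to T.$$
By \eqref{eqH},
$$-\frac{r_0'}{r_0}=\frac{h_t}q=r_0^{-n}q^{n-2}U_s=\big(q_*^{n-2}Y(0)+o(1)\big)\,r_0^{-1/\beta}.$$
Hence $r_0(t)/(T-t)^\beta$ tends to a limit $\xi_*>0$. Every limit $\bar w$ therefore vanishes at $\xi=\xi_*|\tau|^\beta$. Since $\partial_UZ_0^+>0$, the relation $Z_0^+=z_*$ is a regular first order differential equation for $\bar w(\tau,\cdot)$. It determines $\bar w$ for $\tau<0$, and by continuity for $\tau=0$. Thus $w_\rho\to\bar w$ as $\rho\to0$, without passing to subsequences.

\step{Step 4. Conclusion.} Being the full limit, $\bar w$ is invariant under the rescaling. So
$$\bar w(\tau,\xi)=|\tau|^{\alpha\beta}W(\xi/|\tau|^\beta),\qquad\bar w(0,\xi)=a_*\xi^\alpha,$$
where $W'>0$ and $a_*>0$ by \eqref{neck2}. This gives (c) and the convergence in (b). It also gives $\xi^{-\alpha}W(\xi)=\bar w(-\xi^{-1/\beta},1)\to a_*$ as $\xi\to\infty$.

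For fixed $\xi\le\xi_0$, the estimate for $\Gamma$ in Lemma \ref{lem.inner} yields
$$-\tfrac12\,\xi W(\xi)=\frac{b(t)}{(T-t)^\gamma}\big(1+O(\xi^{2n-2})+o(1)\big).$$
Let $t\to T$ and then $\xi\to0$. We find that $b(t)/(T-t)^\gamma$ and $-\frac12\xi W(\xi)$ converge to the same number $b_*>0$. With Lemma \ref{lem.bubble}, this proves (a) and (b). \qed

\section{Appendix}

We prove Proposition \ref{prop.ode} by shooting in $\alpha\in[1,\bar\alpha]$, where $\bar\alpha=n/(n-2)$. Put $\bar\theta=1/\bar\alpha$. Solutions of $\M_0=0$ are obtained from orbits of
\begin{equation}\label{sys1}
\dot\theta=m(n-\theta Y),\qquad\dot Y=-Y\Big[(1-2m)Y-n+2j+\frac{\alpha\dot\theta}{1-\alpha\theta}\Big]
\end{equation}
along which $\dot\theta>0$. The point $(-1,n-2)$ is a saddle, with eigenvalues $2n-2$ and $2-n$. Its unstable manifold is locally a smooth graph over $\theta$, and it depends continuously on $\alpha$. Let $\mathcal O_\alpha$ be its branch in $\theta>-1$.

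In terms of $x=g(\theta)Y/(1-\alpha\theta)$, the identities \eqref{ids} turn \eqref{sys1} into
\begin{equation}\label{sys2}
\dot\theta=1-\theta\psi,\qquad\dot x=x\big(n-(n-2)\psi\big),\qquad\psi=mY-j=\frac mg(1-\alpha\theta)x-j .
\end{equation}
This system is smooth in the whole plane. On $\mathcal O_\alpha$ we have $x>0$, and $\dot x\le Cx$ while $\theta\le1/\alpha$. So the orbit exists as long as $\theta\le1/\alpha$. For $\alpha>1$ we have $\dot\theta=nm>0$ on the line $\theta=1/\alpha$. For $\alpha=1$ this line is invariant.

\step{Step 1. The possible behaviors.} At a zero of $\dot\theta$ with $-1<\theta<1/\alpha$ and $x\ge0$, we have $\theta Y=n$, $\theta>0$, $\psi=1/\theta$, and
\begin{equation}\label{ddot}
\ddot\theta=-\frac{n^2m}\theta\,(\theta-\bar\theta).
\end{equation}
Thus the only equilibrium in this region is the point $\mathcal E$ with $\theta=\bar\theta$ and $Y=n/\bar\theta$. It is present when $\alpha<\bar\alpha$. A first zero of $\dot\theta$ along $\mathcal O_\alpha$ has $\ddot\theta\le0$ and is not an equilibrium. So it is simple, and $\theta>\bar\theta$ there.

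Suppose that $\dot\theta>0$ and $\theta<1/\alpha$ for all times. The limit of $\theta$ is positive, since $\dot\theta\ge nm$ for $\theta\le0$. Then $Y<n/\theta$ is eventually bounded. If the limit is less than $1/\alpha$, the orbit converges to $\mathcal E$. Hence exactly one of the following occurs:

\noindent (i) $\theta$ reaches $1/\alpha$ in finite time, with $\dot\theta>0$ up to that time;

\noindent (ii) $\dot\theta$ has a simple zero before $\theta$ reaches $1/\alpha$;

\noindent (iii) $\dot\theta>0$ for all times, and the orbit converges to $\mathcal E$;

\noindent (iv) $\dot\theta>0$ for all times, $Y$ is bounded, and $\theta\to1/\alpha$ in infinite time.

Conditions (i) and (ii) are open in $\alpha$. In the coordinates $(\theta,\dot\theta)$, formula \eqref{ddot} shows that the linearization at $\mathcal E$ has positive determinant. In case (iii) the orbit does not spiral, so the eigenvalues are real, and they must then both be negative. Thus $\mathcal E$ is a sink. It traps $\mathcal O_{\alpha'}$ for all $\alpha'$ near $\alpha$, and these orbits are not of type (i).

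\step{Step 2. Choice of $\alpha$.} For $\alpha=\bar\alpha$, cases (ii) and (iii) are impossible. Moreover, for $0<\theta\le\bar\theta$,
$$\frac{\dot x}x=n-(n-2)\frac{1-\dot\theta}\theta\le(n-2)\frac{\dot\theta}\theta ,$$
so $x$ is bounded. In case (iv) we would get $Y\to0$ and $\dot\theta\to nm(\bar\theta)>0$, which is absurd. Hence $\bar\alpha$ is of type (i).

Let $\alpha\in[1,\bar\alpha)$ be the infimum of the parameters of type (i). The value $1$ is not of type (i), so Step 1 shows that $\alpha$ is of type (iv). If $\alpha=1$, then $x=gY/(1-\theta)$ is bounded, while $\psi\to-j(1)=1$ and $\dot x/x\to2$. This is a contradiction, so $1<\alpha<\bar\alpha$.

The orbit is now the graph of a smooth, positive, bounded function $Y$ on $[-1,\theta_*)$. The function $P$ defined by \eqref{YP} is positive, because $\dot\theta=nmP(1-\alpha\theta)$.

\step{Step 3. Continuation through $\theta_*$.} By the algebraic identity \eqref{M0P},
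\begin{equation}\label{odeP}
(\theta-\theta_*)^2P'=\Phi(\theta,P):=\frac{\theta B(\theta,P)}{n^2\alpha^2mP},\qquad 0<\theta<\theta_* .
\end{equation}
Since $Y$ is bounded, $B=n^2mP/\theta^2+O(1)$ along the orbit near $\theta_*$. If $P$ were unbounded, we would have $(\theta-\theta_*)^2P'\ge c$ from some point on. Then $P\ge c/(\theta_*-\theta)$ and $\dot\theta\ge c$ near $\theta_*$, contrary to (iv).

So $P$ is bounded, and $B=B_1(P-P_*)+o(1)$ by \eqref{B}. Suppose that, for some $\e>0$, $|P-P_*|\ge\e$ at points arbitrarily close to $\theta_*$. Then $P$ eventually moves monotonically away from $P_*$, with $|(P^2)'|\ge c(\theta-\theta_*)^{-2}$. This is impossible for a bounded positive function. Hence $P\to P_*$.

The smooth planar field $((\theta-\theta_*)^2,\Phi)$ vanishes at $(\theta_*,P_*)$, with eigenvalues $0$ and $\Phi_P>0$. By the center manifold theorem \cite{GH}, equation \eqref{odeP} has a $C^2$ solution $P_c$ in a two-sided neighborhood of $\theta_*$, with $P_c(\theta_*)=P_*$. Since $\Phi_P>0$, the function $|P-P_c|$ is nondecreasing just to the left of $\theta_*$. It tends to $0$ at $\theta_*$, so it vanishes there identically.

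Thus $P_c$ extends $P$ beyond $\theta_*$, and \eqref{YP} extends $Y$, with $Y(\theta_*)=n\alpha>0$. This proves Proposition \ref{prop.ode}. \qed

\begin{thebibliography}{99}

\bibitem{AA} S. B. Angenent and D. G. Aronson, The focusing problem for the radially symmetric porous medium equation, \emph{Comm. Partial Differential Equations} 20 (1995), 1217--1240.

\bibitem{AHM} S. B. Angenent, J. Hulshof and H. Matano, The radius of vanishing bubbles in equivariant harmonic map flow from $D^2$ to $S^2$, \emph{SIAM J. Math. Anal.} 41 (2009), 1121--1137.

\bibitem{AG} D. G. Aronson and J. Graveleau, A selfsimilar solution to the focusing problem for the porous medium equation, \emph{European J. Appl. Math.} 4 (1993), 65--81.

\bibitem{BHK} J. B. van den Berg, J. Hulshof and J. R. King, Formal asymptotics of bubbling in the harmonic map heat flow, \emph{SIAM J. Appl. Math.} 63 (2003), 1682--1717.

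\bibitem{BDH} M. Bertsch, R. Dal Passo and R. van der Hout, Nonuniqueness for the heat flow of harmonic maps on the disk, \emph{Arch. Ration. Mech. Anal.} 161 (2002), 93--112.

\bibitem{CDY} K.-C. Chang, W. Y. Ding and R. Ye, Finite-time blow-up of the heat flow of harmonic maps from surfaces, \emph{J. Differential Geom.} 36 (1992), 507--515.

\bibitem{CCCL} C.-N. Chen, L. F. Cheung, Y. S. Choi and C. K. Law, On the blow-up of heat flow for conformal $3$-harmonic maps, \emph{Trans. Amer. Math. Soc.} 354 (2002), 5087--5110.

\bibitem{CH} L. H.-N. Cheung and M.-C. Hong, Finite time blowup of the $n$-harmonic flow on $n$-manifolds, \emph{Calc. Var. Partial Differential Equations} 57 (2018); arXiv:1708.08571.

\bibitem{DPW} J. D\'avila, M. del Pino and J. Wei, Singularity formation for the two-dimensional harmonic map flow into $S^2$, \emph{Invent. Math.} 219 (2020), 345--466.

\bibitem{DiB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

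\bibitem{DF} E. DiBenedetto and A. Friedman, H\"older estimates for nonlinear degenerate parabolic systems, \emph{J. Reine Angew. Math.} 357 (1985), 1--22.

\bibitem{FM} A. Friedman and B. McLeod, Blow-up of positive solutions of semilinear heat equations, \emph{Indiana Univ. Math. J.} 34 (1985), 425--447.

\bibitem{GM} L. Giacomelli and S. Moll, Rotationally symmetric 1-harmonic flows from $D^2$ to $S^2$: local well-posedness and finite time blowup, \emph{SIAM J. Math. Anal.} 42 (2010), 2791--2817.

\bibitem{GH} J. Guckenheimer and P. Holmes, \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields}, Springer, 1983.

\bibitem{vdH} R. van der Hout, On the nonexistence of finite time bubble trees in symmetric harmonic map heat flows from the disk to the 2-sphere, \emph{J. Differential Equations} 192 (2003), 188--201.

\bibitem{Hun} N. Hungerb\"uhler, $m$-harmonic flow, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 24 (1997), 593--631.

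\bibitem{IM} R. G. Iagar and S. Moll, Rotationally symmetric $p$-harmonic flows from $D^2$ to $S^2$: local well-posedness and finite time blow-up, arXiv:1305.6552.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{PS} J. Pr\"uss and G. Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

\bibitem{RS} P. Rapha\"el and R. Schweyer, Stable blowup dynamics for the 1-corotational energy critical harmonic heat flow, \emph{Comm. Pure Appl. Math.} 66 (2013), 414--480.

\end{thebibliography}

\end{document}
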